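# The Optimal Enumeration Delay of Regular Path Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Casel and Schmid showed that the answers to a regular path query, on a graph database of size $m$ with $n$ vertices, can be enumerated with delay $O(m)$. They asked whether delay $O(n)$ is possible after linear preprocessing and, if not, which queries admit sublinear delay.

We answer both questions for combinatorial algorithms, under the Boolean matrix multiplication hypothesis that they use. For every regular language, the optimal delay exponent in terms of $n$ is $0$, $1$, $3/2$ or $2$, and a decidable property of the language says which. In terms of $m$ there is a gap: a query either admits delay $O(m^{3/4})$ or requires delay $m^{1-o(1)}$. We also classify semi-sorted enumeration and prove a tight trade-off between preprocessing and delay. All upper bounds are unconditional.

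## 1. Introduction

Fix a regular language $L\subseteq\Sigma^*$. A *database* $D=(V,E)$ is a directed graph with edges labelled by $\Sigma$. Put $n=|V|$ and $m=|V|+|E|$, so that $m=O(n^2)$.

A *witness* is a walk, possibly empty, whose label lies in $L$. The pair of its endpoints is an *answer*. We write $L(D)$ for the set of answers and $\mathrm{OUT}=|L(D)|$. An enumeration algorithm preprocesses $D$ and then prints every answer once. Its *delay* is the longest wait for the next answer or for termination. Constants may depend on $L$.

### 1.1 Previous results

Casel and Schmid [1] proved the following.

* Every query can be enumerated in sorted order with delay $O(m)$ (Theorem 6.1).
* Delay $O(n)$ is possible after $O(m^2/n)$ preprocessing, with an extra logarithmic factor in the preprocessing for sorted output (Theorem 7.1, Corollary 7.3).
* Unions of queries $A$, $AB$, $A^*$ and $A^+$, with $A,B\subseteq\Sigma$, admit linear preprocessing and delay proportional to the maximum degree (Theorem 7.10).
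* Under the hypothesis stated below, combinatorial algorithms cannot achieve linear preprocessing and delay $O(n^{1-\eta})$ (Theorem 6.2). Their stronger data-complexity bounds on the delay require support for updates.

Their Question 6.4 asks whether linear preprocessing and delay $O(n)$ are always possible. Their conclusion asks, if not, for which queries the delay can be sublinear.

Later work improved the total evaluation time to $O(m+m\sqrt{\mathrm{OUT}})$. This is due to Abo Khamis, Kara, Olteanu and Suciu [2]; see [3, §1.1] for this form of the bound. Deep, Hu and Koutris [4] give delay trade-offs for paths of fixed length. Bringmann, Fischer and Wang [5] enumerate projected trees with polylogarithmic delay after large polynomial preprocessing. To our knowledge, both questions of [1] have remained open.

Our main lower bounds use the following assumption, which [1] also uses. We state it for bounded-error randomized algorithms.

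**BMM hypothesis.** For no $\eta>0$ can a combinatorial algorithm multiply $N\times N$ Boolean matrices in time $O(N^{3-\eta})$. Equivalently [6], for no $\eta>0$ can a combinatorial algorithm detect a triangle in an $N$-vertex graph in time $O(N^{3-\eta})$.

As usual, "combinatorial" informally excludes algebraic methods such as fast matrix multiplication. All our algorithms and reductions are combinatorial. The recent algebraic refutations of the 3SUM, APSP and hyperclique hypotheses [7, 8] do not refute this hypothesis.

### 1.2 New results

Let $w=a_1\cdots a_\ell\in L$. Its $i$-th letter is **private** if there is no factor $a_j\cdots a_k\in L$ with $j\le i\le k$ and $(j,k)\ne(1,\ell)$. Define:

* $\rho(L)$, the supremum over $w\in L$ of the number of private letters of $w$;
* $\sigma(L)$, the supremum over $w\in L$ of the length of a run of consecutive private letters. If $L$ contains the empty word $\varepsilon$, we instead set $\sigma(L)=0$.

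Thus $\sigma\le\rho$. Privacy is definable in monadic second-order logic over words, so conditions such as $\rho\ge3$ and $\sigma\ge2$ are decidable.

Call $L$ *trivial* if all its words have length at most one. Such a query can be evaluated completely in linear time, so it has constant delay.

We call a delay bound *optimal* if, under the BMM hypothesis, no combinatorial algorithm with preprocessing $m^{1+o(1)}$ achieves a smaller exponent. In the next two theorems, optimality holds for each individual language in the class.

**Theorem 1 (delay in terms of $n$).** Every nontrivial regular language admits $O(m)$ preprocessing with the delay below, and this delay is optimal.

| Condition | Delay | Examples |
|---|---|---|
| $\rho\le2$ | $O(n\log^3 n)$ | $a^*bc^*$, $\;a^*bcd^*$, $\;x(abc)^*y\cup ab\cup bc$ |
| $\rho\ge3$, $\sigma\le2$ | $O(n^{3/2})$ | $(abc)^*$, $\;abcd\cup c$ |
| $\sigma\ge3$ | $O(n^2)$ | $aaa$, $\;ab^*c$ |

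In the first case, delay $O(n)$ is also possible after $O(m\log^3m)$ preprocessing.

In particular, the query $aaa$ already gives a conditional negative answer to Question 6.4 of [1].

**Theorem 2 (delay in terms of $m$).** Every nontrivial regular language admits $O(m)$ preprocessing with the delay below.

| Condition | Delay | Lower bound |
|---|---|---|
| $\sigma\ge2$ | $O(m)$ | optimal |
| $\sigma\le1$, $\rho\ge3$ | $O(m^{3/4})$ | optimal |
| $\sigma\le1$, $\rho=2$ | $O(m^{2/3})$ | optimal |
| $\rho\le1$ | $O(m^{2/3})$ | exponent at least $1/2$, in the same sense |

So, under the hypothesis, a combinatorial algorithm with linear preprocessing and truly sublinear delay exists exactly when $\sigma\le1$.

The algorithms for $\rho\le2$ are randomized. With high probability, their entire output is correct and all their time bounds hold. The other enumeration algorithms are deterministic.

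An enumeration is *semi-sorted* [1] if the answers are ordered by their first component. Let $\gamma(L)$ be the supremum, over $a_1\cdots a_\ell\in L$, of the gaps between consecutive elements of $\{0\}\cup\{i:a_1\cdots a_i\in L\}$.

**Theorem 3 (semi-sorted enumeration).** Every nontrivial regular language admits semi-sorted enumeration with $O(m)$ preprocessing and delay

* $O(\sqrt m)$, hence $O(n)$, if $\gamma=1$;
* $O(n)$, hence $O(m)$, if $\gamma=2$;
* $O(m)$, hence $O(n^2)$, if $\gamma\ge3$.

All six bounds are optimal for semi-sorted enumeration.

**Theorem 4 (trade-off).** Let $\alpha\ge1$ and $\beta\ge0$ satisfy $\alpha+\beta<2$.

1. For every $L$ and every integer $1\le k\le m$, sorted enumeration is possible with preprocessing $O(km)$ and delay $O(m/k)$.
2. Suppose $\sigma(L)\ge3$ and $\alpha<3/2$. Under the BMM hypothesis, no combinatorial algorithm has preprocessing $O(m^\alpha)$ and delay $O(m^\beta)$. This holds even on databases with $m=\Theta(n^\mu)$, for any fixed $\mu\in[1,2]$.
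3. Suppose any algorithm, combinatorial or not, enumerates $ab^*c$ with preprocessing $O(m^\alpha)$ and delay $O(m^\beta)$. Then, for every fixed $\ell\ge3$, directed $\ell$-cycles can be detected in randomized time $O(m^{1+(\alpha+\beta)/2})$.

Part 1 with $k=\lceil m/n\rceil$ removes the logarithm from [1, Theorem 7.1]. Part 2 with $\beta=1/\mu$ shows that the resulting preprocessing time $m^2/n$ for delay $O(n)$ has the best possible exponent at every density $\mu\in(1,2]$. The conclusion of part 3 would refute the directed $k$-cycle hypothesis [9], which asserts that no exponent below $2$ works for all fixed cycle lengths.

**What remains open.** We do not settle Question 6.4 for algebraic algorithms. We also do not determine the exact exponent in terms of $m$ when $\rho\le1$.

**Techniques and credit.** The main new argument is the algorithm for $\rho\le2$ in Section 4. We use several known ideas:

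* truncated searches and estimation of reachability counts, from Cohen [10];
* short answer lists combined with full searches, from [1, 2];
* paying for hard answers with buffered easy ones, as in [1] and Carmeli and Kröll [11];
* unbalanced triangle detection as a source of enumeration lower bounds, as in Bringmann and Carmeli [12].

## 2. Preliminaries

We use a word RAM and assume $V=\{1,\dots,n\}$ with $n\ge2$. As in [1, Remark 7.2], tables of size $O(n^2)$ are initialized lazily. They then serve as dictionaries with constant-time operations. We do not restrict memory during enumeration.

Fix a finite monoid $M$, a morphism $\varphi:\Sigma^*\to M$ and a set $P\subseteq M$ with $L=\varphi^{-1}(P)$. Put $g=|M|$. Write $u\xrightarrow{x}v$ if some walk from $u$ to $v$ has a label $w$ with $\varphi(w)=x$. Let
$$\mathrm{Row}(u,x)=\{v:u\xrightarrow{x}v\},\qquad \mathrm{Out}(u)=\bigcup_{x\in P}\mathrm{Row}(u,x).$$

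The *product graph* $H$ has node set $V\times M$. It has an arc $(u,x)\to(v,x\varphi(a))$ for each edge $(u,a,v)$ and each $x\in M$. Its size is $O(m)$, and $u\xrightarrow{x}v$ holds exactly when $(u,1)$ reaches $(v,x)$. Nodes in $V\times P$ are *accepting*.

Consider a walk $v_0,\dots,v_\ell$ labelled $a_1\cdots a_\ell$. The interval $[s,t]$ consists of the *positions* $s,\dots,t$ and contains the *letters* $s+1,\dots,t$. Put $\varphi[s,t]=\varphi(a_{s+1}\cdots a_t)$. We call $[s,t]$ an *$L$-interval* if $\varphi[s,t]\in P$.

Let $\mathrm{First}(j)$ denote the task of returning $\min(j,\mathrm{OUT})$ distinct answers.

**Lemma 5.** Let $A,d\ge1$ be known. If $\mathrm{First}(j)$ can be solved in time $O(A+dj)$ for every $j$, then enumeration is possible with preprocessing $O(A)$ and delay $O(d)$.

*Proof.* Put $j_i=2^i\lceil A/d\rceil$. Call $\mathrm{First}(j_0),\mathrm{First}(j_1),\dots$ until a call returns fewer answers than requested. After each call, append its previously unseen answers to a queue.

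Call $0$ costs $O(A+d)$, which is covered by the preprocessing and the first delay. Calls $1,\dots,i$ together cost at most $cdj_i$ for a constant $c$.

Starting at the end of call $0$, print one queued answer every $2cd$ steps. By the end of call $i$, at most $j_i/2=j_{i-1}$ answers have been due. Call $i$ is made only if $j_{i-1}$ distinct answers have already entered the queue. So an answer is always available when one is due. After the last call, print the rest. ∎

**Lemma 6.** For any $k\ge1$, in time $O(km)$ one can compute, for all $u$, the sorted list of the $\min(k,|\mathrm{Out}(u)|)$ smallest elements of $\mathrm{Out}(u)$. Consequently, $\mathrm{First}(j)$ can be solved in time $O(m\sqrt j)$.

*Proof.* For each $t\in V$, add to $H$ a node $\hat t$ with arcs from $(t,x)$ for all $x\in P$. Give every node an empty list. For $t=1,\dots,n$, search backwards from $\hat t$. Enter only nodes whose lists have fewer than $k$ entries, and append $t$ to those lists.

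Suppose a node reaches $\hat t$ and reaches fewer than $k$ earlier targets. Then the same holds for every node on its path to $\hat t$. So, by induction on $t$, the search enters it. The list at $(u,1)$ is therefore correct. Each node is entered at most $k$ times, which gives the time bound.

For $\mathrm{First}(j)$, take $k=\lceil\sqrt j\rceil$. If at least $k$ vertices have lists of length $k$, we have at least $j$ answers. Otherwise, complete each of these fewer than $k$ lists by one search in $H$. This yields all of $L(D)$. ∎

## 3. Delay $O(n^{3/2})$ and $O(m^{3/4})$

Call a vertex an *endpoint* if it occurs in some answer, and let $r$ be the number of endpoints. Apply Lemma 6 with $k=1$ to $D$, and also to the reversed database and language. This finds an answer containing each endpoint, as in [1, Lemma 7.4]. Hence
$$\text{at least } r/2 \text{ distinct answers can be found in time } O(m). \tag{1}$$
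We may assume $r\ge1$.

Delete all vertices and edges that lie on no witness. This takes one search in $H$ from $V\times\{1\}$ and one backward search from $V\times P$. Call the result $D'$, with $n'$ vertices and size $m'$. It has the same answers as $D$.

**Lemma 7.** If $\sigma\le1$, then $r=n'$. If $\sigma\le2$, then $m'=O(rn')$.

*Proof.* If $\varepsilon\in L$, every vertex is an endpoint and both claims hold. Otherwise let $c\in\{1,2\}$ with $\sigma\le c$. We show that any $c$ consecutive vertices of a witness include an endpoint.

Suppose $v_i,\dots,v_{i+c-1}$ are not endpoints. Choose a shortest $L$-interval $[s,t]$ with $s<i$ and $t>i+c-1$. One exists, since the whole witness qualifies.

An $L$-interval containing one of the letters $i,\dots,i+c$ contains one of the positions $i,\dots,i+c-1$. It cannot start or end at any of these positions, so it has all of them in its interior. By minimality, it is not a proper subinterval of $[s,t]$. The word on $[s,t]$ thus has $c+1$ consecutive private letters, a contradiction.

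For $c=1$, every vertex of $D'$ is therefore an endpoint. For $c=2$, every edge of $D'$ is incident with an endpoint. ∎

Solve $\mathrm{First}(j)$ by (1) when $j\le r/2$, and by Lemma 6 on $D'$ otherwise. The time is $O(m+jm'/\sqrt r)$. Lemma 5 gives linear preprocessing and delay
$$O(m'/\sqrt r). \tag{2}$$

This is always $O(m)$. If $\sigma\le2$, it is $O(n'\sqrt r)=O(n^{3/2})$. If $\sigma\le1$, then $m'=O(r^2)$, so it is $O(m^{3/4})$. This proves the upper bounds of Theorems 1 and 2, except those specific to $\rho\le2$.

## 4. Languages with at most two private letters

Throughout this section, $\rho(L)\le2$. Let $\lambda\ge\log_2(m+2)$ be a parameter. "With high probability" means with failure probability at most $2^{-c\lambda}$, for any desired constant $c$.

**Theorem 8.** With high probability, $L(D)$ can be computed in time $O(m\lambda^2+n\cdot\mathrm{OUT})$.

For example, when $m=\Theta(n^2)$ and $\mathrm{OUT}=\Theta(n)$, this is $O(n^2\log^2n)$, whereas the general bound of [2] is $O(n^{5/2})$.

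Every witness is covered, apart from at most two edges, by shorter witnesses. These may overlap, so they cannot simply be concatenated. We assign weights to the vertices and cut each overlap at a heaviest vertex. The weights are chosen so that the resulting pieces have only $O(\mathrm{OUT})$ distinct pairs of ends. We then spend $O(n)$ time per pair.

### 4.1 Estimating reachability counts

We need a form of reachability size estimation [10] that tolerates adaptive insertions.

**Lemma 9.** Let $G$ be a digraph of size $O(m)$. Distinct nodes are activated one at a time, and each choice may depend on earlier estimates. Let $c(v)$ be the number of activated nodes that reach $v$. In total time $O(m\lambda^2)$, one can explicitly maintain nondecreasing estimates $\tilde c(v)$. With high probability, $c(v)\le\tilde c(v)\le8c(v)$ holds for all $v$ at all times.

*Proof.* Let $K=\Theta(\lambda)$ be a sufficiently large integer. Use levels $i=0,\dots,\lceil\log_2|V(G)|\rceil$. When a node is activated, sample it at each level $i$ independently with probability $2^{-i}$.

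For each level and each $v$, maintain the number of sampled nodes that reach $v$, capped at $K$. To insert a sampled node, search forwards from it through nodes whose counters are below $K$, and increment each once. This is correct because every node that reaches a node with counter below $K$ also has counter below $K$. Each node is entered at most $K$ times per level, which gives the time bound.

If the level-$0$ counter of $v$ is below $K$, it equals $c(v)$ and we use it as $\tilde c(v)$. Otherwise put $\tilde c(v)=4K2^i$, where $i$ is the largest level whose counter at $v$ equals $K$. These estimates never decrease.

Fix $v$ and $i$. Each coin is tossed after its node has been chosen. So the coins of the successive activated nodes that reach $v$ form a prefix of an infinite sequence of independent trials with success probability $2^{-i}$. By Chernoff bounds, both of the following hold except with probability $2e^{-K/6}$:

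* the first $\lfloor K2^{i-1}\rfloor$ trials contain fewer than $K$ successes;
* the first $K2^{i+1}$ trials contain at least $K$ successes.

Take a union bound over all $v$ and $i$. If $i$ is the largest full level at $v$, then $K2^{i-1}<c(v)\le K2^{i+2}$. The upper bound holds because level $i+1$ is not full, or because $i$ is the top level. Hence $c(v)\le4K2^i\le8c(v)$. ∎

For each $x\in M$, apply Lemma 9 to the reverse of $H$ and activate all of $V\times\{x\}$. Reading the estimates at the nodes $(u,1)$ gives numbers $e(u,x)$ with
$$|\mathrm{Row}(u,x)|\le e(u,x)\le8\,|\mathrm{Row}(u,x)|. \tag{3}$$
In particular,
$$\mathrm{OUT}\le\sum_{u\in V}\sum_{x\in P}e(u,x)\le8g\cdot\mathrm{OUT}. \tag{4}$$
From now on we assume that all estimates are accurate.

### 4.2 The weights

For a set $\Lambda\subseteq V\times M$, define
$$\mathrm{load}(t)=|\{(u,x)\in\Lambda:u\xrightarrow{x}t\}|.$$

**Lemma 10.** In time $O(m\lambda^2)$ one can compute a set $\Lambda\subseteq V\times M$ and weights $\pi:V\to\mathbb Q_{\ge0}$ such that:

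* **(W1)** $|\mathrm{Out}(v)|\le\pi(v)$ for all $v$;
* **(W2)** if $|\mathrm{Row}(u,x)|\le\pi(u)$, then $(u,x)\in\Lambda$;
* **(W3)** $\mathrm{load}(t)\le128g\,\pi(t)$ for all $t$;
* **(W4)** $\sum_v\pi(v)\le16g\cdot\mathrm{OUT}$.

*Proof.* Start with $\Lambda=\emptyset$. Keep one copy of the structure of Lemma 9 on $H$ for each $x\in M$. When $(u,x)$ enters $\Lambda$, activate $(u,1)$ in copy $x$.

Let $b(t)$ be the sum over $x$ of the estimate at $(t,x)$ in copy $x$. Then $\mathrm{load}(t)\le b(t)\le8\,\mathrm{load}(t)$. Maintain
$$\pi(v)=\sum_{x\in P}e(v,x)+\frac{b(v)}{128g}.$$
While some $(u,x)\notin\Lambda$ satisfies $e(u,x)\le8\pi(u)$, insert it into $\Lambda$. Each change of an estimate requires rechecking at most $g$ pairs, so the total time is $O(m\lambda^2)$.

Properties (W1) and (W3) follow from the definition of $\pi$. Property (W2) follows from (3) and the stopping condition.

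For (W4), let $W$ be the final total weight. Weights never decrease, so every $(u,x)\in\Lambda$ satisfies $|\mathrm{Row}(u,x)|\le8\pi(u)$ at the end. Therefore
$$\sum_t\mathrm{load}(t)=\sum_{(u,x)\in\Lambda}|\mathrm{Row}(u,x)|\le8gW.$$
With (4), this gives
$$W\le8g\cdot\mathrm{OUT}+\frac{8\cdot8gW}{128g}=8g\cdot\mathrm{OUT}+\frac W2,$$
which is (W4). ∎

Now define
$$\Gamma=\{(v,z)\in V\times M:\ \text{some } t\in\mathrm{Row}(v,z)\text{ has }\pi(t)\le\pi(v)\}.$$

To compute $\Gamma$, fix $z$ and process the vertices $t$ in order of increasing weight. Search backwards from $(t,z)$ through unvisited nodes of $H$, and label them $\pi(t)$. Node $(v,1)$ receives the minimum weight in $\mathrm{Row}(v,z)$, if that set is nonempty. The total time is $O(m+n\log n)$.

Call a triple $(u,x,v)$ **admissible** if there is $z\in M$ with $(u,xz)\in\Lambda$ and $(v,z)\in\Gamma$.

**Lemma 11.** There are $O(\mathrm{OUT})$ admissible triples $(u,x,v)$ with $u\xrightarrow{x}v$.

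*Proof.* Fix $x\in M$ and $(v,z)\in\Gamma$. Choose $t$ with $v\xrightarrow{z}t$ and $\pi(t)\le\pi(v)$. Every $u$ with $u\xrightarrow{x}v$ and $(u,xz)\in\Lambda$ satisfies $u\xrightarrow{xz}t$, so it contributes to $\mathrm{load}(t)$. By (W3), there are at most $128g\,\pi(v)$ such $u$. Sum over $x$, $z$ and $v$, and apply (W4). ∎

### 4.3 The algorithm

Compute the least relations $F,R\subseteq V\times M\times V$ closed under the following rules.

1. $F(v,1,v)$ holds for every vertex $v$, and $F(u,\varphi(a),v)$ holds for every edge $(u,a,v)$.
2. If $R(u,x,v)$ and $F(v,y,w)$, or if $F(u,x,v)$ and $R(v,y,w)$, then $F(u,xy,w)$.
3. If $F(u,x,v)$ and $F(v,y,w)$, and $(u,xy,w)$ is admissible, then $R(u,xy,w)$.

Return all pairs $(u,v)$ such that $R(u,x,v)$ holds for some $x\in P$.

Every derived triple $(u,x,v)$ satisfies $u\xrightarrow{x}v$. So only answers are returned, and $|R|=O(\mathrm{OUT})$ by Lemma 11.

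**Running time.** Store the facts in a dictionary and process each once from a worklist. To process a fact, insert it into the lists described below and combine it with all matching processed facts.

For rule 2, list the facts of each relation by their first vertex and by their last vertex. An $R$-fact matches at most $2gn$ facts of $F$. So this rule costs $O(n|R|)$ in total.

For rule 3, keep two lists for each $v\in V$ and $x,y,z\in M$:
$$\{u:F(u,x,v),\ (u,xyz)\in\Lambda\}\qquad\text{and}\qquad\{w:F(v,y,w),\ (w,z)\in\Gamma\}.$$
Pairing the entries of these two lists produces exactly the applications of rule 3. In particular, no inadmissible pair is ever examined. Each $R$-fact arises from at most $g^3n$ pairings, so this rule also costs $O(n|R|)$.

All other work is constant per initial or derived fact. The total is $O(m+n\cdot\mathrm{OUT})$.

### 4.4 Every answer is found

Fix a walk $v_0,\dots,v_\ell$, and give position $i$ the weight $\pi(v_i)$. Call $[p,q]$ a **core** of an $L$-interval $[s,t]$ if

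* $s\le p\le q\le t$,
* $p$ has maximum weight in $[s,p]$, and
* $q$ has maximum weight in $[q,t]$.

**Lemma 12.** If $[p,q]$ is a core of an $L$-interval $[s,t]$, then $R(v_p,\varphi[p,q],v_q)$ is derived.

*Proof.* We first show that the triple is admissible. Put $x=\varphi[p,q]$ and $z=\varphi[q,t]$. Since $\varphi[s,p]\,xz\in P$, we have $\mathrm{Row}(v_p,xz)\subseteq\mathrm{Out}(v_s)$. By (W1),
$$|\mathrm{Row}(v_p,xz)|\le\pi(v_s)\le\pi(v_p).$$
So $(v_p,xz)\in\Lambda$ by (W2). Moreover, $v_t$ shows that $(v_q,z)\in\Gamma$.

We now use induction on $t-s$. If $p=q$, rules 1 and 3 derive the triple. Assume $p<q$.

Consider all proper $L$-subintervals of $[s,t]$, together with the one-letter intervals of the private letters of the word on $[s,t]$. There are at most two intervals of the second kind. Together these intervals cover all letters of $[s,t]$.

Choose an inclusion-minimal subfamily that covers the letters of $[p,q]$. Order it by left ends as $[s_1,t_1],\dots,[s_h,t_h]$. No member contains another, so the left ends and the right ends both increase strictly. Covering and minimality give
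$$s_1\le p<s_2,\qquad t_{h-1}<q\le t_h,\qquad s_{i+1}\le t_i<s_{i+2},$$
where inequalities with nonexistent indices are omitted. Indeed, if a weak inequality failed, a letter would be uncovered. If a strict inequality failed, an interval would be redundant.

Put $c_0=p$ and $c_h=q$. For $0<i<h$, let $c_i$ be a position of maximum weight in the overlap $[s_{i+1},t_i]$. The inequalities give
$$s_i\le c_{i-1}<c_i\le t_i\qquad(1\le i\le h).$$

Position $c_{i-1}$ has maximum weight in $[s_i,c_{i-1}]$. For $i>1$ this follows from its choice. For $i=1$ it follows from $[s_1,p]\subseteq[s,p]$. Symmetrically, $c_i$ has maximum weight in $[c_i,t_i]$.

So if $[s_i,t_i]$ is a proper $L$-subinterval, then $[c_{i-1},c_i]$ is a core of it, and its $R$-fact is derived by induction. Otherwise $[c_{i-1},c_i]$ is a single edge.

The walk on $[p,q]$ is thus a concatenation of derived $R$-facts and at most two single edges. Split it at some $c_i$ into two parts, possibly empty, each containing at most one of the single edges. For each part, start from its single edge, or from an empty walk if it has none, and attach its $R$-facts by rule 2. This yields an $F$-fact for each part. Rule 3 then derives the required triple. ∎

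Every $L$-interval is a core of itself, so every answer is returned. This proves Theorem 8.

### 4.5 From evaluation to delay

The generic conversion of listing into enumeration in [5] needs a self-reduction that splits the set of solutions. Restricting the endpoints of a query can take us outside the class $\rho\le2$, so we argue directly.

**Lemma 13.** With high probability, $\mathrm{First}(j)$ can be solved in time $O(m\lambda^3+nj)$.

*Proof.* If $\varepsilon\in L$ and $j\le n$, return $j$ pairs $(v,v)$. Otherwise, order the edges. Let $D_i$ consist of all vertices and the first $i$ edges, and put $f(i)=|L(D_i)|$. Then $f(0)<j$.

By (4), for any $i$ we can compute $\tilde f(i)$ with $f(i)\le\tilde f(i)\le8g\,f(i)$ in time $O(m\lambda^2)$. If $\tilde f(|E|)\le8gj$, apply Theorem 8 to $D$ and stop.

Otherwise, use bisection with $O(\lambda)$ estimates to find $i$ with
$$\tilde f(i-1)\le8gj<\tilde f(i).$$
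Bisection does not need $\tilde f$ to be monotone. We have $f(i-1)=O(j)$ and $f(i)>j$. Compute $L(D_{i-1})$ by Theorem 8.

Let $(u,a,v)$ be edge number $i$. For each $x\in M$, compute in $D_i$ the sets
$$S_x=\{s:s\xrightarrow{x}u\},\qquad T_x=\{t:v\xrightarrow{y}t\text{ for some }y\text{ with }x\varphi(a)y\in P\}.$$
This takes time $O(m)$. A witness in $D_i$ either avoids edge $i$ or can be split at an occurrence of it. Hence
$$L(D_i)=L(D_{i-1})\cup\bigcup_{x\in M}S_x\times T_x.$$

If one of the $g$ products has at least $j$ elements, return $j$ of them. Otherwise write out the whole union in time $O(j)$. It has $f(i)>j$ distinct elements, and we return $j$ of them. ∎

Lemmas 5 and 13 give delay $O(n)$ after $O(m\log^3m)$ preprocessing. There are only $O(\log m)$ calls, so all of them succeed with high probability.

For strictly linear preprocessing, use (1) when $j\le r/2$. For larger $j$, apply Lemma 13 to $D'$, with $\lambda=\Theta(\log m)$ determined by the original size $m$. Lemma 5 then gives preprocessing $O(m)$ and delay
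$$O\!\left(n'+\frac{m'}{r}\log^3m\right). \tag{5}$$
Since $\sigma\le\rho\le2$, Lemma 7 bounds this by $O(n\log^3n)$.

Finally, suppose also that $\sigma\le1$, so that $r=n'$. If $n'\ge m^{2/3}$, use the algorithm with delay (2), which is then $O(m^{2/3})$. Otherwise use (5). Since $m'/n'=O(\sqrt{m'})$, that delay is also $O(m^{2/3})$.

All upper bounds of Theorems 1 and 2 are now proved.

## 5. Lower bounds

We use the following standard consequence of the hypothesis.

**Lemma 14.** Assume the BMM hypothesis. Fix $\kappa_1,\kappa_2,\kappa_3\in(0,1]$ with sum $\kappa$, and fix $\eta>0$. No combinatorial algorithm detects triangles in time $O(N^{\kappa-\eta})$ in tripartite graphs with parts of sizes $\lceil N^{\kappa_i}\rceil$.

*Proof.* Take three copies of the vertex set of an $N$-vertex graph, and split them into blocks of the given sizes. Run the assumed algorithm on all $O(N^{3-\kappa})$ triples of blocks. Repeat each run $O(\log N)$ times to reduce the error. This detects triangles in time $O(N^{3-\eta}\log N)$. ∎

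### 5.1 The construction

Let $G$ be a tripartite graph with parts $X,Y,Z$. Put $(U_0,U_1,U_2,U_3)=(X,Y,Z,X)$. Fix a word $w=a_1\cdots a_\ell\in L$ and *mark* $h\in\{2,3\}$ of its letters.

The database has layers $0,\dots,\ell$. Layer $i$ is a copy of $U_k$, where $k$ is the number of marks among the first $i$ letters. The layers with the same $k$ form *zone* $k$.

All edges from layer $i-1$ to layer $i$ have label $a_i$, and there are no other edges.

* If letter $i$ is unmarked, these edges join copies of the same vertex.
* If letter $i$ is marked, they are the edges of $G$ between the two parts concerned.

For $h=3$, the graph $G$ has a triangle exactly when some answer joins the copies of one vertex $x\in X$ in layers $0$ and $\ell$. For $h=2$, it has a triangle exactly when some answer from layer $0$ to layer $\ell$ is an edge of $G$ between $X$ and $Z$. In both cases, scanning the answers decides whether $G$ has a triangle.

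There are at most $|X||U_h|$ answers from layer $0$ to layer $\ell$. Now suppose that all marked letters are private. Any other answer is witnessed by a proper factor of $w$, which contains no marked letter. Such an answer joins copies of one vertex within one zone. This has two consequences:

* Zone $k$ contributes $O(|U_k|)$ further answers.
* If $\varepsilon\notin L$ and the marks are consecutive, each inner zone is a single layer and contributes no answers.

### 5.2 Choice of parameters

Fix any $0<\delta\le1$. In every row of the following table, $n=O(N)$. The columns $m$ and $\mathrm{OUT}$ give upper bounds up to constant factors. The last column is $|X||Y||Z|$ divided by the bound on $\mathrm{OUT}$. Recall that $\sigma\ge2$ implies $\varepsilon\notin L$.

| Condition | Marks | Sizes of $X,Y,Z$ | $m$ | $\mathrm{OUT}$ | Threshold |
|---|---|---|---|---|---|
| nontrivial | any two | $N,N,N$ | $N^2$ | $N^2$ | $N$ |
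| $\rho\ge2$ | two private | $\sqrt N,N,\sqrt N$ | $N^{3/2}$ | $N$ | $N$ |
| $\rho\ge3$ | three private | $\sqrt N,N,N$ | $N^2$ | $N$ | $N^{3/2}$ |
| $\sigma\ge2$ | two consecutive private | $N^\delta,N,N^\delta$ | $N^{1+\delta}$ | $N^{2\delta}$ | $N$ |
| $\sigma\ge3$ | three consecutive private | $N^\delta,N,N$ | $N^2$ | $N^{2\delta}$ | $N^{2-\delta}$ |

The first row uses only $\mathrm{OUT}\le n^2$.

In each row, $|X||Y||Z|$ exceeds the bound on $m$ by a polynomial factor. Suppose the preprocessing is $m^{1+o(1)}$ and the delay is polynomially below the threshold. Then we detect triangles in time polynomially below $|X||Y||Z|$, contradicting Lemma 14.

For every $\eta>0$, taking $\delta$ small enough in the last two rows, the following delays are therefore excluded:

* $O(n^{1-\eta})$ and $O(m^{1/2-\eta})$ for nontrivial $L$;
* $O(m^{2/3-\eta})$ if $\rho\ge2$;
* $O(n^{3/2-\eta})$ and $O(m^{3/4-\eta})$ if $\rho\ge3$;
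* $O(m^{1-\eta})$ if $\sigma\ge2$;
* $O(n^{2-\eta})$ if $\sigma\ge3$.

This completes the proofs of Theorems 1 and 2. ∎

## 6. Ordered enumeration and the trade-off

### Proof of Theorem 3

*Upper bounds.* The bound $O(m)$ is [1, Theorem 6.1]. Assume $\gamma\le2$.

Delete the nodes of $H$ that cannot reach an accepting node. For each $s$ in increasing order such that $(s,1)$ remains, search from $(s,1)$. Generate $(s,v)$ when the search first discovers an accepting node over $v$. Every search generates at least one answer.

Within the search for $s$, call a node *good* if it is accepting or equals $(s,1)$. Each scanned arc lies on a walk from $(s,1)$ to an accepting node. By the definition of $\gamma$, the arc has at least one good end, and it has two if $\gamma=1$.

While at most $j$ answers have been generated for $s$, at most $gj+1$ good nodes have been discovered. Every node has $O(n)$ incident arcs, so $O(n(j+1))$ arcs have been scanned. If $\gamma=1$, the number scanned is
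$$O(\min\{m,(j+1)^2\})=O((j+1)\sqrt m).$$

Put $d=\sqrt m$ if $\gamma=1$, and $d=n$ if $\gamma=2$. Summing over the searches, the $j$-th answer overall is generated within $cdj$ steps, for a constant $c$. The procedure halts within $O(d(\mathrm{OUT}+1))$ steps. Queue the answers and print the $j$-th at step $cdj$. This gives delay $O(d)$.

*Lower bounds.* For $\gamma=1$, use the first row of the table in Section 5.2.

Suppose $\gamma\ge h$, where $h\in\{2,3\}$. Then some $w\in L$ has consecutive letters $i+1,\dots,i+h$ such that none of its prefixes of lengths $i+1,\dots,i+h-1$ lies in $L$. Mark these letters and use the part sizes of the row $\sigma\ge h$. Put layer $0$ first in the vertex order.

No answer starting in layer $0$ ends in an inner zone. So only $O(N^{2\delta})$ answers start in layer $0$. A semi-sorted enumeration prints them first, and we stop it at the first other answer.

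The calculation of Section 5.2 now applies unchanged. For $h=2$, it excludes delay $O(m^{1-\eta})$, and hence $O(n^{1-\eta})$. For $h=3$, it also excludes delay $O(n^{2-\eta})$. ∎

### Proof of Theorem 4

*Part 1.* Compute the lists of Lemma 6, and process the vertices with nonempty lists in increasing order.

A list with fewer than $k$ entries is complete and can be printed directly. For a list with $k$ entries, compute the remaining answers of that vertex in sorted order, by one search in $H$ and one scan of $V$. This takes time $O(m)$. Print the $k$ stored answers at intervals of $O(m/k)$ during that computation, and then print the remaining ones.

*Part 2.* Choose $\delta$ with
$$2(\alpha-1)<\delta<\min\{1,\,2(1-\beta)\},$$
which is possible by the assumptions. Use the last row of the table in Section 5.2. Enumeration would take time $O(N^{2\alpha}+N^{2\delta+2\beta})$. This is polynomially below $N^{2+\delta}$, contradicting Lemma 14.

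To obtain the prescribed density, add $\lceil N^{2/\mu}\rceil$ isolated vertices. Also add two new sets of $N$ vertices, with all edges from the first set to the second, labelled by one marked letter. Neither $\varepsilon$ nor that single letter belongs to $L$, so no answers are added. Now $m=\Theta(N^2)$ and $n=\Theta(N^{2/\mu})$.

*Part 3.* We use colour coding [13]. Given a digraph of size $m$, colour its vertices randomly with $0,\dots,\ell-1$. Keep only arcs from colour $i$ to colour $i+1\bmod\ell$. A fixed $\ell$-cycle survives with probability at least $\ell^{-\ell}$, so a constant number of trials suffices.

Split colour class $0$ into $O(m/k)$ batches of size at most $k=\lceil m^{(\alpha-\beta)/2}\rceil$. For each batch, delete the other vertices of colour $0$. Split each vertex of the batch into a source copy and a target copy. Label arcs leaving source copies $a$, arcs entering target copies $c$, and all other arcs $b$.

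The query $ab^*c$ has at most $k^2$ answers on this database. A vertex of the batch lies on a surviving $\ell$-cycle exactly when its two copies form an answer. The total time is
$$O\!\left(\frac mk\,\bigl(m^\alpha+k^2m^\beta\bigr)\right)=O\!\left(m^{1+(\alpha+\beta)/2}\right).$$
This proves the theorem. ∎
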